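\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\emin}{e_b^{\min}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Relay Networks with Bursty Traffic:\\ The Exact Limit on Approximating the Minimum Energy-Per-Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a wireless network with bursty traffic, a $B$-bit message reaches the source at one of $2^{\beta B}$ possible times, and energy is spent both on announcing the message and on delivering it. For the two-relay diamond network, the minimum energy-per-bit is known to within a factor that tends to $1$ as $\beta$ grows. We determine how accurately it can be characterized for general Gaussian relay networks.

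The answer is a factor of exactly $1+1/\beta$. Synchronizing a set of relays and then using decode-and-forward always comes within this factor of the optimum. Our main result is that no algorithm, whatever its running time, can guarantee a smaller factor, even for acyclic networks with four hops. Thus no computable formula, converse technique or design rule has a better worst-case guarantee than this separation-based scheme. In the synchronous case, no constant factor can be guaranteed.
\end{abstract}

\section{Introduction}

A sensor that reports rarely must spend energy on telling its receivers that a report is coming. When reports are short, this can cost more than the data. Chandar, Tchamkerten and Tse \cite{CTT} measured the effect on a single Gaussian link: if a $B$-bit message can arrive at any of $2^{\beta B}$ times, the minimum energy-per-bit is multiplied by $1+\beta$.

Shomorony, Etkin, Parvaresh and Avestimehr \cite{SEPA} took the problem to the two-relay diamond network. They studied \emph{separation-based} schemes, which synchronize the nodes first and communicate afterwards. With decode-and-forward in the second phase, such a scheme comes within a factor $\min\{2,1+1/\beta\}$ of the minimum energy-per-bit. They left open what happens in general networks, and how to choose the relays that take part.

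It is not hard to extend the factor $1+1/\beta$ to every network, and we do so in Theorem~\ref{thm:df}. But the lower bound behind this factor charges only for synchronization, as if the message were free, and the upper bound uses the most basic relaying strategy. One would expect better converses and better codes to narrow the gap.

Our main result is that, for general networks, it cannot be narrowed:
\begin{quote}
\emph{The minimum energy-per-bit can be approximated by an algorithm to within every factor larger than $1+1/\beta$, and to within no factor smaller than $1+1/\beta$.}
\end{quote}
No complexity assumption is involved. The statement covers any characterization that can be evaluated numerically, such as a single-letter formula with bounded auxiliary alphabets.

To prove it, we associate networks with a Turing machine. Each network has two branches. The first is a single relay, which synchronizes everything at a cost of about $\beta$ units of energy per bit and can carry the message for about one more unit. The second is a large bank of weak relays. If the machine halts, there is a way of amplifying and forwarding through the bank that carries the message almost for free. If it does not halt, no code of any kind can use the bank to lower the total below $1+\beta$. The link with halting comes from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIPRE}, although the networks are entirely classical.

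The paper is organized as follows. Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:setup} defines the model. Section~\ref{sec:prelim} proves the general upper and lower bounds. Section~\ref{sec:main} states the main results and Section~\ref{sec:impl} draws their consequences. The construction is carried out in Section~\ref{sec:proof}, and Section~\ref{sec:concl} concludes.

\section{Related Work}\label{sec:related}

The model with an exponentially long uncertainty window is due to Tchamkerten, Chandar and Wornell \cite{TCW}. Its energy version \cite{CTT} builds on Verd\'u's capacity per unit cost \cite{Verdu}. The closest work to ours is \cite{SEPA}, from which we take the network formulation, synchronization by pulses, and the principle that a useful relay must be synchronized. The schedules in Section~\ref{sec:prelim} combine multi-level decode-and-forward \cite{XK} with energy accumulation \cite{MY}.

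For synchronous networks, bounds on the minimum energy-per-bit of the relay channel appear in \cite{EMZ}. Bursty amplify-and-forward was introduced by Schein \cite{Schein}. Niesen and Diggavi \cite{ND} showed that it is within a constant factor of capacity in symmetric diamond networks of any size, and our bank operates in their intermediate regime of gains. For arbitrary networks, the approximations of \cite{ADT} deteriorate with the size of the network, and Wu and \"Ozg\"ur \cite{WO} proved that the additive gap to the cut-set bound can grow linearly. That result limits one converse, whereas ours limits all computable converses.

Li \cite{Li} proved that exact solvability of network coding problems is undecidable. Nonlocal games have been used to build multiple access channels \cite{LALS} and to study undecidability of quantum channel capacities \cite{BMZ}. These works do not address Gaussian energy-per-bit or an approximation threshold.

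Several ideas in our proof have precedents. The passage from Gram matrices of positive semidefinite matrices to entangled strategies is that of Sikora and Varvitsiotis \cite{SV}. Clarkson-type gadgets and tensor powers were used to prove hardness of matrix $p$-norms in \cite{BV}, and Schatten norms serve as tests in \cite{BRS}. Gaussian maximal correlation underlies Gastpar's proof that uncoded transmission can be optimal \cite{Gastpar}. Revealing a faint noisy copy of a signal in order to simplify its law is familiar from stochastic localization \cite{EM}.

\section{Problem Setup}\label{sec:setup}

A \emph{network} $\N$ has finitely many single-antenna, full-duplex nodes, including a source $S$ and a destination $D$. It is specified by a matrix $G$ of rational amplitude gains, of either sign, with zero diagonal. Node $v$ receives
\[
Y_v[t]=\bar Y_v[t]+Z_v[t],\qquad \bar Y_v[t]=\sum_u G_{vu}X_u[t],
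\]
where the noises are independent standard Gaussians. Cycles are allowed, and we assume there is a directed path from $S$ to $D$.

Fix $\beta\ge0$. A message $M$, uniform on $[1:2^B]$, arrives at the source at an independent time $\nu$, uniform on $[1:A]$ with $A=\lceil 2^{\beta B}\rceil$. The source is silent before $\nu$. Afterwards it may use $M$, $\nu$ and its past received signals. Every other node transmits a function of its past received signals. At a stopping time $\tau$ the destination outputs $\hat M$. Both $\tau$ and $\hat M$ are based on signals received before $\tau$, a convention that changes the delay by at most one slot.

For a code with delay $d$, an error occurs if $\hat M\ne M$ or $\tau>\nu+d$. Its energy is $\E=\sum_v\sum_{t\le A+d}X_v[t]^2$.

\begin{definition}
Energy-per-bit $e_b$ is achievable if there is a sequence of codes with $B\to\infty$, vanishing error probability, $\log d=o(B)$ and $\liminf E[\E]/B\le e_b$. The infimum of the achievable values is $\emin(\N,\beta)$.
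\end{definition}

\begin{definition}
A $\rho$-approximation at level $\beta$ is an algorithm that halts on every network $\N$ and returns a rational number $x$ with $x\le\emin(\N,\beta)\le\rho x$.
\end{definition}

Information is measured in nats. We write $\gamma=2\ln2$ for the minimum energy-per-bit of a synchronous link of unit gain, and $b=B\ln 2$, so that $\gamma B=2b$. The Schatten $p$-norm of a matrix is $\|\cdot\|_p$. A \emph{partial isometry} is a matrix whose singular values all lie in $\{0,1\}$.

\section{Preliminary Results}\label{sec:prelim}

\subsection{The Cost of Waking a Node}

Let $\beta>0$, and consider codes with vanishing error probability, $\log d=o(B)$ and $E[\E]=O(B)$. Let $\W=[\nu:\nu+d]$. Let $\Omega$ consist of $\nu$ and all noise samples before $\nu$.

A node $v\ne S$ \emph{wakes} at the first time $\tau_v\in\W$, if any, at which $\sum_{t=\nu}^{\tau_v}X_v[t]^2>1$. The destination also wakes if it decodes within $\W$, and $\tau_D$ is the earlier of the two times. A decision made before $\nu$ is correct with conditional probability $2^{-B}$, so $D$ wakes with probability tending to $1$.

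Let $q_v(\Omega)$ be the probability that $v$ wakes when its past is given by $\Omega$ and it receives pure noise throughout $\W$. The next lemma is proved in Appendix~\ref{app:wake}.

\begin{lemma}\label{lem:wake}
For every node $v\ne S$:
\begin{enumerate}
\item[(a)] With probability tending to $1$, $q_v(\Omega)\le e^{-\beta b+o(b)}$.
\item[(b)] For each $\eta\in(0,1)$,
\[
\Pr\Big(v\text{ wakes and }\sum_{t=\nu}^{\tau_v-1}\bar Y_v[t]^2\le2(1-\eta)\beta b\Big)\to0 .
\]
\end{enumerate}
\end{lemma}

\subsection{Separation-Based Decode-and-Forward}

Let $G_v$ be row $v$ of $G$. A \emph{schedule} consists of distinct nodes $v_1=S,v_2,\dots,v_m=D$ and positive semidefinite matrices $Q_1,\dots,Q_{m-1}$, with $Q_i$ supported on $\{v_1,\dots,v_i\}$, such that
\[
\sum_{i<j}G_{v_j}Q_iG_{v_j}^T\ge1,\qquad j=2,\dots,m.
\]
Let $\chi(\N)$ be the least value of $\sum_i\tr Q_i$ over all schedules. It is positive and finite. As a minimum over finitely many semidefinite programs with rational data, it can be computed to any accuracy.

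\begin{theorem}\label{thm:df}
For every network and every $\beta\ge0$,
\[
\beta\gamma\chi(\N)\le\emin(\N,\beta)\le(1+\beta)\gamma\chi(\N).
\]
\end{theorem}

\begin{proof}
\emph{Achievability.} Take an optimal schedule and write $Q_i=\sum_l x_{il}x_{il}^T$. Divide time into frames with one slot for each $x_{il}$, in order of increasing $i$. Call the slots belonging to $Q_i$ stage $i$. If the nodes transmit $c\,x_{il}$ in these slots, they spend energy $\chi c^2$. A matched filter over stages $1,\dots,j-1$ then gives $v_j$ an observation of $c$ with unit noise and gain at least $1$.

When the message arrives, the source waits for the next frame and uses $c=(1+2\eta)\sqrt{2\ln A}$. Each $v_j$ compares its filter output with $(1+\eta)\sqrt{2\ln A}$ once per frame, and joins in the first time the threshold is exceeded. By the Gaussian tail bound and a union bound over the frames, all nodes identify the correct frame with probability tending to $1$. This phase is omitted if $\beta=0$.

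The stages are then repeated with $c$ replaced by a codeword of length $O(B)$ and energy at most $(1+\eta)\gamma B$, so that $v_2,\dots,v_m$ decode in turn. Each node takes part only once, so errors do not increase the energy bound. Now let $\eta\to0$.

\emph{Converse.} Let $\beta>0$. By Lemma~\ref{lem:wake}(b), with probability tending to $1$, $D$ wakes and every node that wakes has first received energy more than $2(1-\eta)\beta b$. Fix such an outcome.

Put $\tau_S=\nu$, and list $S$ and the waking nodes in order of waking, stopping at $D$. Let $x[t]$ be the vector of signals sent at time $t$, with the entries of nodes not yet awake set to zero. Put
\[
Q_i=\sum_{\tau_{v_i}\le t<\tau_{v_{i+1}}}x[t]x[t]^T .
\]
The deleted entries have energy at most $1$ per node. Hence, for every $j\geq 2$,
\[
\sum_{i<j}G_{v_j}Q_iG_{v_j}^T\ge\big(\sqrt{2(1-\eta)\beta b}-O(1)\big)^2 .
\]
After rescaling, the $Q_i$ form a schedule. Thus $\E\ge\chi\,(2(1-\eta)\beta b-o(b))$ for this outcome. Take expectations and let $\eta\to0$.
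\end{proof}

\section{Main Results}\label{sec:main}

The first main result says that one cannot tell at which end of the interval in Theorem~\ref{thm:df} a network lies. Its proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:gap}
There is an algorithm that takes a Turing machine $\M$, a rational $\delta\in(0,1)$ and an integer $s\ge2$, and returns an acyclic network $\N=\N(\M,\delta,s)$ in which every path has at most four hops, such that:
\begin{enumerate}
\item[(a)] If $\M$ halts, then for every $s$ and every $\beta\ge0$,
\[
\emin(\N,\beta)\le\gamma\big(\beta+\delta(1+\beta)\big).
\]
\item[(b)] If $\M$ does not halt, then for all sufficiently large $s$ and every $\beta\ge0$,
\[
\emin(\N,\beta)\ge\gamma(1+\beta).
\]
\end{enumerate}
In both cases $\N$ contains a path from $S$ to $D$ through a single relay, and the minimum energy-per-bit of this path alone lies between $\gamma(1+\beta)$ and $(1+\delta)\gamma(1+\beta)$.
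\end{theorem}

The second main result is the threshold itself.

\begin{theorem}\label{thm:threshold}
Let $\beta>0$. A $\rho$-approximation at level $\beta$ exists if $\rho>1+1/\beta$, and does not exist if $\rho<1+1/\beta$. For $\beta=0$, it exists for no finite $\rho$. The impossibility statements hold even for acyclic networks with at most four hops.
\end{theorem}

\begin{proof}
If $\rho>1+1/\beta$, return a rational number slightly below $\beta\gamma\chi(\N)$ and apply Theorem~\ref{thm:df}.

In the impossibility cases we have $\rho\beta<1+\beta$. Choose rationals $\delta\in(0,1)$ and $x_0$ with
\[
\gamma\big(\beta+\delta(1+\beta)\big)<x_0<\gamma(1+\beta)/\rho .
\]
Suppose a $\rho$-approximation exists, and run it on $\N(\M,\delta,s)$ for $s=2,3,\dots$. If $\M$ halts, every output is below $x_0$. If $\M$ does not halt, some output exceeds $x_0$. The set of non-halting machines is then recursively enumerable, which is false.
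\end{proof}

\section{Implications of the Main Results}\label{sec:impl}

We first consider code design. Suppose a procedure returns an achievable energy-per-bit for every network, and that this value is always at most $\rho\,\emin$. Dividing by $\rho$ gives a $\rho$-approximation, up to arbitrarily small rounding. Together with Theorem~\ref{thm:df}, this answers the question of how well separation performs.

\begin{cor}
For every $\beta>0$, separation-based decode-and-forward has the best worst-case ratio to $\emin$ among all algorithmic design procedures that report the energy-per-bit they achieve. That ratio is $1+1/\beta$.
\end{cor}

The obstruction also applies to converses that are allowed an unbounded search.

\begin{cor}
Fix $\beta\ge0$, a rational $\delta\in(0,1)$, and a recursively enumerable list of true inequalities $\emin(\N,\beta)\ge x$ with $x$ rational. There is a network with $\emin\ge\gamma(1+\beta)$ for which every listed $x$ is at most $\gamma(\beta+\delta(1+\beta))$.
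\end{cor}

\begin{proof}
Suppose not. Choose a rational $x_0$ strictly between $\gamma(\beta+\frac\delta2(1+\beta))$ and $\gamma(\beta+\delta(1+\beta))$. Then $\M$ fails to halt exactly when, for some $s$, the list contains a bound above $x_0$ for $\N(\M,\delta/2,s)$. This would enumerate the non-halting machines.
\end{proof}

For rational $\beta$, the list may consist of all such inequalities provable in any sound, recursively axiomatized theory.

Finally we turn to relay selection, which was raised in \cite{SEPA}.

\begin{cor}
Fix $\beta\ge0$ and a rational $\delta>0$ small enough that
\[
1+\delta<\frac{1+\beta}{\beta+\delta(1+\beta)}.
\]
Given a network and a set of its relays, no algorithm can distinguish the case where deleting the set multiplies $\emin$ by at most the left-hand side from the case where it multiplies $\emin$ by at least the right-hand side.
\end{cor}

\begin{proof}
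In $\N(\M,\delta,s)$, delete all relays except the one on the path in Theorem~\ref{thm:gap}. If $\M$ halts, the second case holds for all $s$. Otherwise the first holds for all large $s$. Running the algorithm on all $s$ in parallel would enumerate the non-halting machines.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:proof}

An amplify-and-forward network is energy-efficient when the singular values of its end-to-end matrix are concentrated at one scale. We first encode halting in a linear map that either can or cannot preserve such a spectrum (Lemma~\ref{lem:map}). We amplify the difference (Lemma~\ref{lem:amp}) and realize it with channel gains (Lemma~\ref{lem:gains}). We then show that nonlinear relaying does not help (Lemma~\ref{lem:bank}), and add the relay that fixes the cost of synchronization.

\subsection{From Turing Machines to a Linear Map}

A \emph{weighted set} is a finite set $\mathcal I$ with positive rational weights $\mu_i$. A \emph{tuple} over $\mathcal I$ is a family $z=(z_i)_{i\in\mathcal I}$ of real $n\times n$ matrices. Put
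\[
\|z\|_p^p=\sum_i\mu_i\|z_i\|_p^p,\qquad
\langle z,z'\rangle=\sum_i\mu_i\tr(z_i^Tz_i').
\]
We call $z$ \emph{flat} if every $z_i$ is a partial isometry. In that case $\|z\|_p^p=r(z)$ for all $p$, where $r(z)=\sum_i\mu_i\rank z_i$.

A real matrix $T$ indexed by $\mathcal I'\times\mathcal I$ maps tuples over $\mathcal I$ to tuples over $\mathcal I'$ by taking linear combinations. Let $T^*$ be its adjoint. Let $\|T\|_p$ be the supremum of $\|Tz\|_p/\|z\|_p$ over all $n$ and all $z\ne0$; it is finite. Product sets carry product weights, and
\begin{equation}\label{eq:mult}
\|T\otimes T'\|_p\le\|T\|_p\|T'\|_p .
\end{equation}
Indeed, a tuple over $\mathcal I\times\mathcal I''$ can be viewed as a tuple over $\mathcal I$ with block-diagonal entries $\bigoplus_{i''}\mu_{i''}^{1/p}z_{i,i''}$. So $\|T\otimes\mathrm{Id}\|_p\le\|T\|_p$, and we may apply $T$ and $T'$ in turn.

We use the following form of $\mathrm{MIP}^*=\mathrm{RE}$. It is the main theorem of \cite{MIPRE}, with the perfect synchronous strategy constructed there; see also \cite{GH,BCV}. Giving each player a separate copy of the question set makes the two sets disjoint.

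\begin{fact}
From a Turing machine $\M$ one can compute a two-player game with disjoint finite question sets, answers in $[1:q]$ with $q\ge2$, and a list of rejected pairs $((x,a),(y,a'))$, such that:
\begin{enumerate}
\item[(i)] If $\M$ halts, there are finite-dimensional orthogonal projections $P_{x,a}$ with $\sum_aP_{x,a}=I$ for every question $x$, and $P_{x,a}P_{y,a'}=0$ for every rejected pair.
\item[(ii)] If $\M$ does not halt, every finite-dimensional entangled strategy produces a rejected pair with probability at least $1/2$.
\end{enumerate}
\end{fact}

In Appendix~\ref{app:map} we deduce the following.

\begin{lemma}\label{lem:map}
From $\M$ one can compute a set $\mathcal I$ with unit weights, a weighted set $\mathcal I'$, and a rational matrix $T$ indexed by $\mathcal I'\times\mathcal I$ with $\|T\|_2\le1$, such that:
\begin{enumerate}
\item[(a)] If $\M$ halts, there is a flat tuple $z$, one of whose entries is the identity, such that $Tz$ is flat and $r(Tz)=r(z)$.
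\item[(b)] If $\M$ does not halt, then $\|T\|_4<1$.
\end{enumerate}
\end{lemma}

\subsection{Amplifying the Gap}

Fix integers $K\ge1$ and $s\ge2$. For $\ell=1,\dots,K$, put
\[
n_\ell=s+s^2+\dots+s^\ell,\qquad
T_\ell=T^{\otimes n_\ell}\otimes\mathrm{Id}^{\otimes(n_K-n_\ell)} .
\]
All these maps act on tuples over $\mathcal I_0=\mathcal I^{n_K}$. Define $\Phi a=(T_1a,\dots,T_Ka)$, a tuple over the disjoint union of their index sets.

For a matrix $H$, let $\#(\sigma;H)$ be the number of its singular values that are at least $\sigma>0$. For a tuple, put $\#(\sigma;z)=\sum_i\mu_i\,\#(\sigma;z_i)$.

\begin{lemma}\label{lem:amp}
\begin{enumerate}
\item[(a)] If $\M$ halts, there is a flat tuple $a$ with an identity entry such that $\Phi a$ is flat and $r(\Phi a)=Kr(a)$.
\item[(b)] If $\M$ does not halt, then for all sufficiently large $s$, all tuples $a$ and all $\sigma>0$,
\[
\#(\sigma;\Phi a)\le3\|a\|_2^2/\sigma^2 .
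\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $a=z^{\otimes n_K}$, whose entries are Kronecker products of entries of $z$. Then $T_\ell a=(Tz)^{\otimes n_\ell}\otimes z^{\otimes(n_K-n_\ell)}$ is flat and has $r(T_\ell a)=r(a)$.

For (b), let $\ell<\ell'$. We have
\[
T_{\ell'}T_\ell^*=(TT^*)^{\otimes n_\ell}\otimes T^{\otimes(n_{\ell'}-n_\ell)}\otimes\mathrm{Id},
\qquad n_{\ell'}-n_\ell\ge s^{\ell+1}\ge sn_\ell/2 .
\]
By \eqref{eq:mult} and $\|T\|_4<1$, for all large $s$,
\[
\|T_{\ell'}T_\ell^*\|_4\le\big(\|TT^*\|_4\|T\|_4^{s/2}\big)^{n_\ell}\le1/K .
\]

Let $W=(W_1,\dots,W_K)$ be flat and put $r_\ell=r(W_\ell)$. H\"older's inequality with exponents $4$ and $4/3$ gives
\begin{align*}
\|\Phi^*W\|_2^2
&=\sum_\ell\|T_\ell^*W_\ell\|_2^2+2\sum_{\ell<\ell'}\langle T_{\ell'}T_\ell^*W_\ell,W_{\ell'}\rangle\\
&\le r(W)+\frac2K\sum_{\ell<\ell'}r_\ell^{1/4}r_{\ell'}^{3/4}\le3r(W),
\end{align*}
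where we used $r_\ell^{1/4}r_{\ell'}^{3/4}\le r_\ell+r_{\ell'}$.

Now obtain $W$ from $\Phi a$ by replacing each singular value by $1$ if it is at least $\sigma$, and by $0$ otherwise. Then $r(W)=\#(\sigma;\Phi a)$, and
\[
\sigma r(W)\le\langle\Phi a,W\rangle=\langle a,\Phi^*W\rangle\le\|a\|_2\sqrt{3r(W)}.\qedhere
\]
\end{proof}

\subsection{Choosing the Channel Gains}

Consider $J$ types of relay between $k$ inputs and $k$ outputs. Type $j$ listens along $g_j\in\R^k$ and transmits along $h_j\in\R^k$. If it applies a matrix $F_j$ to a block of $n$ symbols, the end-to-end matrix is
\[
H(F)=\sum_{j=1}^J h_jg_j^T\otimes F_j .
\]
We write $\|F\|^2=\sum_j\|F_j\|_2^2$.

\begin{lemma}\label{lem:gains}
From $\M$, $s$ and an integer $\Lambda\ge1$, one can compute $k$, $J$, vectors $g_j\in\{\pm1\}^k$ and $h_j\in\mathbb Q^k$, and a number $C_0$, such that:
\begin{enumerate}
\item[(a)] If $\M$ halts, there are $n$, matrices $F_j\in\R^{n\times n}$ of operator norm at most $C_0$, and a partial isometry $W$ of rank $R\ge n$, with
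\[
H(F)=\sqrt\Lambda\,W,\qquad \|F\|^2=R/\Lambda .
\]
\item[(b)] If $\M$ does not halt, then for all sufficiently large $s$, all $n$, all $F$ and all $\Gamma\succeq0$,
\begin{equation}\label{eq:no}
\tfrac12\ln\det\big(I+H(F)\Gamma H(F)^T\big)\le\tfrac18\big(\|F\|^2+\tr\Gamma\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K=256\Lambda^2$ in Lemma~\ref{lem:amp}. Let $\mu_i$ be the weights of the rows of $\Phi$, and let $\phi$ be the largest absolute value of an entry of $\Phi$. Choose a perfect square $m\ge2|\mathcal I_0|\phi^2$ such that every $m\mu_i$ is an even integer. Put $k=\sum_im\mu_i$.

For $\alpha\in\mathcal I_0$, let $D_\alpha$ be the $k\times k$ diagonal matrix in which $\Phi_{i\alpha}$ is repeated $m\mu_i$ times. There is one type for each pair $j=(\alpha,\xi)$ with $\xi\in\{\pm1\}^k$, given by
\[
g_j=\xi,\qquad h_j=\frac{2^{-k/2}}{16\sqrt m}D_\alpha\xi .
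\]
For any $F$, define
\[
\hat a_\alpha=2^{-k/2}\sum_\xi F_{\alpha,\xi},\qquad
\Xi_\alpha=2^{-k/2}\sum_\xi(\xi\xi^T-I)\otimes F_{\alpha,\xi}.
\]
Then $16H(F)=H_1+H_2$, where
\[
H_1=m^{-1/2}\sum_\alpha D_\alpha\otimes\hat a_\alpha,\qquad
H_2=m^{-1/2}\sum_\alpha(D_\alpha\otimes I)\Xi_\alpha .
\]
The matrix $\sqrt mH_1$ is block diagonal, with $(\Phi\hat a)_i$ repeated $m\mu_i$ times.

For (a), take $a$ from Lemma~\ref{lem:amp}(a) and set $F_{\alpha,\xi}=2^{-k/2}\sqrt{mK/\Lambda}\,a_\alpha$. The average of $\xi\xi^T$ is $I$, so $H_2=0$. Also $H_1=\sqrt{K/\Lambda}\,W$ for a partial isometry $W$ of rank $R=mKr(a)\ge n$. The claims follow, with $C_0=mK$.

For (b), Cauchy--Schwarz gives $\|\hat a\|_2\le\|F\|$. Hence
\[
\#(\sigma;H_1)=m\,\#(\sigma\sqrt m;\Phi\hat a)\le3\|F\|^2/\sigma^2 .
\]
The functions $2^{-k/2}\xi_i\xi_{i'}$, $i<i'$, are orthonormal. By Bessel's inequality, $\|\Xi_\alpha\|_2^2\le2\sum_\xi\|F_{\alpha,\xi}\|_2^2$. Thus
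\[
\|H_2\|_2\le\phi\sqrt{2|\mathcal I_0|/m}\,\|F\|\le\|F\|,
\]
and $\#(\sigma;H_2)\le\|F\|^2/\sigma^2$. Weyl's inequality for singular values now gives
\[
\#(\sigma;H(F))\le\#(8\sigma;H_1)+\#(8\sigma;H_2)\le\frac{\|F\|^2}{16\sigma^2}.
\]

Let $\sigma_i$ be the singular values of $H=H(F)$, and let $p_i$ be the diagonal entries of $\Gamma$ in the right singular basis. Use Hadamard's inequality and $\ln(1+\sigma^2p)\le\ln^+(4\sigma^2)+p/4$ to obtain
\begin{align*}
\ln\det(I+H\Gamma H^T)
&\le\sum_i\ln^+(4\sigma_i^2)+\tfrac14\tr\Gamma\\
&=\int_{1/4}^\infty\#(\sqrt u;H)\,\frac{du}u+\tfrac14\tr\Gamma
\le\tfrac14\big(\|F\|^2+\tr\Gamma\big).\qedhere
\end{align*}
\end{proof}

\subsection{The Network}

Apply Lemma~\ref{lem:gains} with $\Lambda=\lceil24/\delta\rceil$. From now on, $C$ denotes constants computable from $\Lambda$ and the output of that lemma. They do not depend on $\beta$, on the block length, or on the integer $\lambda$ introduced next. Put
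\[
\eps=\lambda^{-3},\qquad L=\lambda^{12},\qquad\text{so that }\eps^4L=1 .
\]

Besides $S$ and $D$, the network has a relay labeled $0$, $k$ \emph{input nodes}, $k$ \emph{output nodes}, and a \emph{bank} of relays $(j,l)$ with $j\in[1:J]$ and $l\in[1:L]$. The nonzero gains are as follows.
\begin{center}
\begin{tabular}{lll}
From&To&Gain\\\hline
$S$&relay $0$&$1$\\
relay $0$&each bank relay, each output node, and $D$&$\lambda$\\
$S$&each input node&$\lambda$\\
input node $i$&bank relay $(j,l)$&$\eps\,(g_j)_i$\\
bank relay $(j,l)$&output node $i$&$\eps\,(h_j)_i$\\
each output node&$D$&$\lambda^2$
\end{tabular}
\end{center}
The network is acyclic and has at most four hops. We choose $\lambda$ so that $\lambda^{-2}\le\delta/2$ and the finitely many requirements below that $\lambda$ be large are met. They involve only the constants $C$, so $\lambda$ is computable.

The path through relay $0$ has $\chi=1+\lambda^{-2}$. Its minimum energy-per-bit is at least that of its first link, which is $\gamma(1+\beta)$ by \cite{CTT,SEPA}. With Theorem~\ref{thm:df}, this proves the last sentence of Theorem~\ref{thm:gap}.

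The following lemma, proved in Appendix~\ref{app:bank}, extends \eqref{eq:no} to arbitrary relaying functions and block lengths.

\begin{lemma}\label{lem:bank}
Assume \eqref{eq:no} holds for all $n$, $F$ and $\Gamma$. Let $X$ be a random vector in $\R^{kn}$ and let $f_{jl}:\R^n\to\R^n$ be measurable. Put
\[
Y_{jl}=\eps(g_j^T\otimes I)X+Z_{jl},\qquad
V=\eps\sum_{j,l}h_j\otimes f_{jl}(Y_{jl})+Z,
\]
where the noises are standard Gaussian, mutually independent and independent of $X$. Then
\[
I(X;V)\le\big(\tfrac14+C\lambda^{-2}\big)\Big(E|X|^2+\sum_{j,l}E|f_{jl}(Y_{jl})|^2\Big).
\]
\end{lemma}

\subsection{The Halting Case}

The scheme has three phases.

\emph{Synchronization.} At time $\nu$, the source sends a pulse of amplitude $c=(1+2\eta)\sqrt{2\ln A}$, which is detected by relay $0$ and the input nodes. In the next slot, relay $0$ sends $c/\lambda$, which is detected by all remaining nodes. Every node uses the threshold $(1+\eta)\sqrt{2\ln A}$. As in Theorem~\ref{thm:df}, all nodes learn $\nu$ with probability tending to $1$. As $\eta\to0$, the cost per bit tends to $\beta\gamma(1+\lambda^{-2})$. This phase is omitted if $\beta=0$.

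\emph{Distribution.} The source sends the message to the input nodes, at a cost per bit arbitrarily close to $\gamma\lambda^{-2}$.

\emph{Forwarding.} Take $n,F,W,R$ from Lemma~\ref{lem:gains}(a), and let $\Gamma=W^TW/\Lambda$. The input nodes use a common random codebook made of independent blocks $X\in\R^{kn}$ with law $N(0,\Gamma)$. After receiving a block $Y_{jl}$, bank relay $(j,l)$ transmits $\eps^2F_jY_{jl}$. Since $\eps^4L=1$, the output nodes receive
\[
V=H(F)X+\eps^3\sum_{j,l}h_j\otimes F_jZ_{jl}+Z .
\]
The middle term has covariance $\eps^2\sum_jh_jh_j^T\otimes F_jF_j^T\preceq C\eps^2I$. The output nodes then send their parts of $V/\lambda$ to $D$ in disjoint slots.

For large $\lambda$, the destination therefore sees $H(F)X$ in Gaussian noise of covariance at most $2I$. The signal covariance is $WW^T$, a projection of rank $R$. Each block thus carries at least $\frac R2\log_2\frac32>\frac R4$ bits.

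Per block, the input nodes spend $R/\Lambda$. The bank spends at most $\|F\|^2+C\eps^2R$. The output nodes spend $E|V|^2/\lambda^2\le CR/\lambda^2$, since $n\le R$. For large $\lambda$, the total is at most $3R/\Lambda$. So this phase costs at most $12/\Lambda\le\delta/2$ per bit.

To control the energy when errors occur, let each node run its part once, and fall silent rather than exceed $1+\eta$ times its nominal energy. By the law of large numbers, these limits are reached with vanishing probability, which we add to the error probability before fixing the codebook. The delay is $O(B)$. Hence
\[
\emin\le\beta\gamma(1+\lambda^{-2})+\gamma\lambda^{-2}+\delta/2
\le\gamma\big(\beta+\delta(1+\beta)\big),
\]
which proves Theorem~\ref{thm:gap}(a).

\subsection{The Non-Halting Case}

Let $s$ be large enough for \eqref{eq:no}. Consider any sequence of codes achieving a finite energy-per-bit, and pass to a subsequence along which $E[\E]/B$ converges to its lower limit.

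Restrict all signals to $\W$. Let $X$ be the stacked signal of the input nodes. Let $V$ be the stacked signal received by the output nodes, less the contribution of relay $0$. Let $\E_S$, $\E_{\rm in}$ and $\E_{\rm bank}$ be the expected energies spent in $\W$ by the source, the input nodes and the bank. Put $I_0=I(M;Y_0\mid\Omega)$.

\emph{The message.} Given $(\Omega,Y_0)$, the signal of relay $0$ is fixed and can be absorbed into the relaying functions of the bank. Under this conditioning, $X$ is independent of the noise at the bank and at the output nodes. A decision made by time $\nu+d$ depends only on $\Omega$, $Y_0$, $V$ and the noise at $D$. Fano's inequality and Lemma~\ref{lem:bank} give, for large $\lambda$,
\begin{equation}\label{eq:message}
b-o(b)\le I_0+I(X;V\mid\Omega,Y_0)\le I_0+\tfrac13(\E_{\rm in}+\E_{\rm bank}).
\end{equation}

\emph{Relay $0$ must wake.} Suppose $\beta>0$, and let $p$ be the probability that relay $0$ does not wake. Consider the event that it does not wake and that $k\eps^2|X|^2\le\beta b/2$. Since $|g_j|^2=k$, each bank relay then receives noiseless energy at most $(\sqrt{\beta b/2}+\lambda)^2$ in $\W$. This is below $\beta b$ for large $B$.

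We apply Lemma~\ref{lem:wake}(b) with $\eta=1/2$ three times, each time discarding an event of vanishing probability. First, no bank relay wakes. The output nodes then receive only $O(1)$ energy, so none of them wakes. Then $D$ receives only $O(1)$ energy, so it does not wake.

Since $D$ wakes with probability tending to $1$, the event considered has vanishing probability. Markov's inequality gives
\begin{equation}\label{eq:p}
p\beta b\le2k\eps^2\E_{\rm in}+o(b).
\end{equation}

\emph{The source pays for both tasks.} Relay $0$ hears only the source. Writing $\mathsf D$ for relative entropy,
\[
\tfrac12\E_S=I(X_S;Y_0\mid\Omega)+E\,\mathsf D\big(P_{Y_0|\Omega}\,\|\,N(0,I)\big).
\]
The first term is at least $I_0$. By data processing, the relative entropy is at least
\[
\Pr(\text{relay $0$ wakes}\mid\Omega)\,\ln\frac1{q_0(\Omega)}-\ln2 .
\]
Lemma~\ref{lem:wake}(a) and \eqref{eq:p} now give
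\begin{equation}\label{eq:source}
\E_S\ge2I_0+2(1-p)\beta b-o(b)\ge2I_0+2\beta b-4k\eps^2\E_{\rm in}-o(b).
\end{equation}
For $\beta=0$, the final bound in \eqref{eq:source} follows directly from $\E_S\ge2I_0$.

Take $\lambda$ large enough that $4k\eps^2\le1/3$. Combining \eqref{eq:source} and \eqref{eq:message},
\begin{align*}
E[\E]&\ge\E_S+\E_{\rm in}+\E_{\rm bank}\\
&\ge2\beta b+2\Big(I_0+\tfrac13(\E_{\rm in}+\E_{\rm bank})\Big)-o(b)\\
&\ge2(1+\beta)b-o(b).
\end{align*}
Since $2b=\gamma B$, this proves Theorem~\ref{thm:gap}(b).\qed

\section{Concluding Remarks}\label{sec:concl}

In a general Gaussian relay network, the energy needed to announce a message is the value of a finite optimization problem. The further energy needed to deliver it lies between zero and the cost of decode-and-forward, and no algorithm can narrow this range for all networks. The factor $1+1/\beta$ that appears in the analysis of the diamond network is therefore the exact limit for general networks.

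Our networks are very large and have carefully chosen gains. The result does not determine the minimum energy-per-bit of the two-relay diamond network, and it leaves room for better approximations when the number of nodes is bounded or the gains come from a propagation model. It also leaves open which factor can be attained in polynomial time, since our evaluation of $\chi$ searches over all orders of the relays.

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Proof of Lemma \ref{lem:wake}}\label{app:wake}

\emph{Part (a).} Let $\Pr_0$ and $E_0$ refer to the network in which the message never arrives. Put $t_0=\lfloor(1-1/B)A\rfloor$. Given $\nu>t_0$, the network follows $\Pr_0$ up to time $t_0$, and $\Pr(\nu>t_0)\ge1/B$. So the expected energy spent in $[1:t_0]$ under $\Pr_0$ is at most $B\,E[\E]=O(B^2)$.

For the window and past specified by $\Omega$, define
\[
e(\Omega)=E_0[\text{total energy spent in }\W\mid\Omega]+\Pr\nolimits_0(\tau\in\W\mid\Omega).
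\]
Each slot belongs to at most $d+1$ windows, so
\[
E\big[e(\Omega)\mathbf 1\{\nu\le t_0-d\}\big]\le(d+1)\,O(B^2)/A .
\]
Also $\Pr(\nu>t_0-d)\to0$. By Markov's inequality, with probability tending to $1$,
\[
e(\Omega)\le(d+1)B^3/A=e^{-\beta b+o(b)}.
\]

Under $\Pr_0$ and given $\Omega$, node $v$ wakes with probability at most $e(\Omega)$. Compare this network with one in which $v$ receives pure noise in $\W$. By the chain rule, the relative entropy from the first law to the second is
\[
\tfrac12E_0\Big[\sum_{t\in\W}\bar Y_v[t]^2\Bigm|\Omega\Big]\le\tfrac12|G_v|^2e(\Omega).
\]
For any laws $P,Q$ and any event $\mathcal A$, the Hellinger bound gives
\[
\sqrt{Q(\mathcal A)}\le\sqrt{P(\mathcal A)}+\sqrt{\mathsf D(P\|Q)} .
\]
Hence $q_v(\Omega)\le(1+|G_v|)^2e(\Omega)$.

\emph{Part (b).} Condition on $\Omega$. Let $Q$ be the law of the network in which the message does arrive, but $v$ receives pure noise in $\W$. Under $Q$, node $v$ wakes with probability $q_v(\Omega)$.

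The event $\{\tau_v=t\}$ depends only on the history before $t$. On that history, the likelihood ratio of the true law to $Q$ is
\[
\exp\Big(\sum_{i=\nu}^{t-1}\bar Y_v[i]Z_v[i]+\frac12\sum_{i=\nu}^{t-1}\bar Y_v[i]^2\Big).
\]
The sequence $\bar Y_v$ is predictable, so under the true law the first sum is a martingale. Stop it just before $\sum_i\bar Y_v[i]^2$ exceeds $2\beta b$. Its variance is then at most $2\beta b$. By Kolmogorov's inequality, it ever exceeds $\eta\beta b/2$ with probability $O(1/b)$.

Outside this exceptional event, the likelihood ratio is at most $e^{(1-\eta/2)\beta b}$ on the event in (b). The probability in (b) is therefore at most
\[
E\min\big\{1,e^{(1-\eta/2)\beta b}q_v(\Omega)\big\}+O(1/b),
\]
which tends to $0$ by (a).\qed

\section{Proof of Lemma \ref{lem:map}}\label{app:map}

\emph{Construction.} Start with an index $0$ and an index $(x,a)$ for every question and answer of the game. We form quadruples $(i,j,u,v)$ of distinct indices, adding fresh indices as needed. A quadruple is meant to enforce that $z_i$ and $z_j$ are orthogonal, with $z_u=z_i+z_j$ and $z_v=z_i-z_j$.
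\begin{itemize}
\item For each question $x$, let $p_1=(x,1)$ and $p_q=0$, and let $p_2,\dots,p_{q-1}$ be fresh. Include $(p_{a-1},(x,a),p_a,\text{fresh})$ for $a=2,\dots,q$.
\item For each rejected pair, include $((x,a),(y,a'),\text{fresh},\text{fresh})$.
\end{itemize}
Let $\mathcal I$ be the set of all indices.

For a quadruple $\omega=(i,j,u,v)$, the map $T_\omega$ replaces these four entries by
\[
\tfrac13(z_i+z_u+z_v)\quad\text{and}\quad\tfrac13(z_j+z_u-z_v),
\]
each with weight $3$. It keeps all other entries, with weight $1$. Let $T$ stack all the $T_\omega$, with the weights divided by the number of quadruples. Then $\|Tz\|_p^p$ is the average of $\|T_\omega z\|_p^p$ over $\omega$. The vectors $(1,0,1,1)$ and $(0,1,1,-1)$ are orthogonal and have squared length $3$, so $\|T\|_2\le1$.

\emph{Part (a).} By doubling the dimension, we may take the projections $P_{x,a}$ to be real. Set $z_{(x,a)}=P_{x,a}$ and $z_0=I$, and give the other indices their intended sums and differences. Sums and differences of mutually orthogonal projections are partial isometries, so $z$ is flat. The two new entries of $T_\omega z$ are $z_i$ and $z_j$, and
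\[
\rank z_u=\rank z_v=\rank z_i+\rank z_j .
\]
Hence $Tz$ is flat and $r(Tz)=r(z)$.

\emph{Part (b).} Write $\Theta_i=z_i^Tz_i$, so that $\|z_i\|_4^4=\|\Theta_i\|_2^2$. Fix a quadruple $\omega$, and put
\[
y=\tfrac12(z_u+z_v),\qquad y'=\tfrac12(z_u-z_v),\qquad \Psi=y^Ty'+y'^Ty .
\]
Then $\Theta_u$ and $\Theta_v$ equal $y^Ty+y'^Ty'\pm\Psi$. Expanding,
\[
\|z_u\|_4^4+\|z_v\|_4^4=2\|y\|_4^4+2\|y'\|_4^4+4\|yy'^T\|_2^2+2\|\Psi\|_2^2 .
\]
The matrix $w=(z_i+2y)/3$ satisfies $w^Tw\preceq(\Theta_i+2y^Ty)/3$. Therefore
\[
3\|w\|_4^4\le\|z_i\|_4^4+2\|y\|_4^4-\tfrac23\|\Theta_i-y^Ty\|_2^2 .
\]
The same holds for $z_j$ and $y'$. Adding these relations,
\begin{equation}\label{eq:deficit}
\begin{split}
\|z\|_4^4-\|T_\omega z\|_4^4\ge{}&\tfrac23\|\Theta_i-y^Ty\|_2^2+\tfrac23\|\Theta_j-y'^Ty'\|_2^2\\
&+4\|yy'^T\|_2^2+2\|\Psi\|_2^2 .
\end{split}
\end{equation}
In particular, $\|T\|_4\le1$.

Suppose that $\|T\|_4=1$. Take tuples, of any dimensions, with $\|z\|_4=1$ and $\|Tz\|_4\to1$. The right side of \eqref{eq:deficit} then tends to $0$ for every quadruple. With errors measured in $\|\cdot\|_2$,
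\[
\Theta_u=\Theta_i+\Theta_j+o(1),\qquad
\Theta_v=\Theta_i+\Theta_j+o(1),\qquad
\tr(\Theta_i\Theta_j)=o(1).
\]
Consequently $\Sigma_x=\sum_a\Theta_{(x,a)}$ equals $\Theta_0+o(1)$ for each question $x$. All these matrices are positive semidefinite, so every index $i$ satisfies $\|\Theta_i\|_2\le2\|\Theta_0\|_2+o(1)$. Since $\sum_i\|\Theta_i\|_2^2=1$, the norm $\|\Theta_0\|_2$ stays bounded away from $0$.

Choose real matrices $N_{x,a}\succeq0$ with $\sum_aN_{x,a}=I$ and $\Theta_{(x,a)}=\Sigma_x^{1/2}N_{x,a}\Sigma_x^{1/2}$. They are determined on the range of $\Sigma_x$, and its kernel can be assigned to any one answer. For positive semidefinite $P$ and $Q$ we have
\[
\|P^{1/2}-Q^{1/2}\|_4^2\le\|P-Q\|_2
\]
by \cite[Theorem X.1.3]{Bhatia}. With H\"older's inequality, this gives
\[
\Theta_0^{1/2}N_{x,a}\Theta_0^{1/2}=\Theta_{(x,a)}+o(1).
\]

Let the players share the state whose coefficient matrix is $\Theta_0/\|\Theta_0\|_2$, and use the measurements $N_{x,a}$. On questions $(x,y)$, they answer $(a,a')$ with probability
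\[
\frac{\tr(N_{x,a}\Theta_0N_{y,a'}\Theta_0)}{\|\Theta_0\|_2^2}
=\frac{\tr(\Theta_{(x,a)}\Theta_{(y,a')})+o(1)}{\|\Theta_0\|_2^2}.
\]
This tends to $0$ for every rejected pair, contradicting part (ii) of the Fact.\qed

\section{Proof of Lemma \ref{lem:bank}}\label{app:bank}

We may assume that the energies in the lemma are finite. The idea is to reveal a faint copy of the signal heard by each type of relay. Given that copy, the mean response of every relay is nearly affine.

\emph{One relay.} Let $f:\R^n\to\R^n$ be measurable and let $0<\kappa\le1/2$. Consider any $x$ with $E|f(x+Z)|^2<\infty$, and put
\[
\bar f(x)=Ef(x+Z),\qquad v(x)=E|f(x+Z)-\bar f(x)|^2 .
\]
The function $\varphi(u)=Ef(u+\sqrt{1-\kappa^2}\,Z)$ is finite and smooth, because the Gaussian density involved and its derivatives are locally uniformly dominated by a multiple of the density of $x+Z$. Let $F(u)$ be its Jacobian, and let
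\[
c(u)=\varphi(u)-F(u)u+\kappa^2\nabla^2\varphi(u),
\]
where $\nabla^2$ is the componentwise Laplacian. Neither $F$ nor $c$ depends on $x$. We claim that for $U=x+\kappa Z'$, with $Z'$ standard Gaussian,
\begin{equation}\label{eq:affine}
E\|F(U)\|_2^2\le v(x),\qquad
E|\bar f(x)-c(U)-F(U)x|^2\le\kappa^4v(x).
\end{equation}

To see this, expand $f(x+z)=\sum_{i\ge0}f_i(z)$ into Hermite components of degree $i$. Then $f_0=\bar f(x)$ and $v(x)=\sum_{i\ge1}E|f_i|^2$. We use the standard identities
\[
\varphi(x+\kappa z)=\sum_i\kappa^if_i(z),\qquad
E\|\nabla f_i\|_2^2=iE|f_i|^2,\qquad
(z\cdot\nabla-\nabla^2)f_i=if_i .
\]
They give
\[
E\|F(U)\|_2^2=\sum_{i\ge1}i\kappa^{2i-2}E|f_i|^2,\qquad
c(U)+F(U)x=\sum_{i\ge0}(1-i)\kappa^if_i(Z').
\]
The term $i=1$ vanishes in the second sum. Since $i\kappa^{2i-2}\le1$ for $i\ge1$ and $(i-1)^2\kappa^{2i}\le\kappa^4$ for $i\ge2$, the claim follows.

\emph{The whole bank.} Write
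\[
\E_X=E|X|^2,\qquad \E_f=\sum_{j,l}E|f_{jl}(Y_{jl})|^2,\qquad x_j=\eps(g_j^T\otimes I)X .
\]
Take $\kappa=\lambda^{-2}$, and let $U=(U_j)$ with $U_j=x_j+\kappa Z_j'$ for fresh independent noises. Then
\begin{equation}\label{eq:genie}
I(X;U)\le\sum_j\frac{E|x_j|^2}{2\kappa^2}\le C\lambda^{-2}\E_X .
\end{equation}

Apply \eqref{eq:affine} to each relay, conditionally on $X$, obtaining functions $F_{jl}$ and $c_{jl}$. Put $F_j=\eps^2\sum_lF_{jl}(U_j)$ and $F=(F_j)$. Since $\eps^4L=1$, Cauchy--Schwarz gives $E\|F\|^2\le\E_f$. We can write
\[
V=c'(U)+H(F)X+\Delta_1+\Delta_2+Z,
\]
where $c'(U)$ depends only on $U$, and
\begin{align*}
\Delta_1&=\eps\sum_{j,l}h_j\otimes\big(f_{jl}(Y_{jl})-\bar f_{jl}(x_j)\big),\\
\Delta_2&=\eps\sum_{j,l}h_j\otimes\big(\bar f_{jl}(x_j)-c_{jl}(U_j)-F_{jl}(U_j)x_j\big).
\end{align*}
Given $X$, the terms of $\Delta_1$ are independent and centered, so $E|\Delta_1|^2\le C\eps^2\E_f$. By Cauchy--Schwarz and \eqref{eq:affine},
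\[
E|\Delta_2|^2\le C\eps^2L\kappa^4\E_f=C\lambda^{-2}\E_f .
\]

Given $U$, the matrix $H=H(F)$ is fixed. Let $\Gamma$ and $\Sigma$ be the conditional covariances of $X$ and of $\Delta_1+\Delta_2$. The conditional covariance of $HX+\Delta_1+\Delta_2$ is at most $2H\Gamma H^T+2\Sigma$, and $Z$ is independent of these variables. The Gaussian entropy bound and \eqref{eq:no} give
\begin{align*}
I(X;V\mid U)
&\le\tfrac12E\ln\det(I+2H\Gamma H^T+2\Sigma)\\
&\le E\ln\det(I+H\Gamma H^T)+E\tr\Sigma\\
&\le\tfrac14(\E_f+\E_X)+C\lambda^{-2}\E_f .
\end{align*}
Since $I(X;V)\le I(X;U)+I(X;V\mid U)$, adding \eqref{eq:genie} completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{CTT} V. Chandar, A. Tchamkerten and D. Tse. Asynchronous capacity per unit cost. \emph{IEEE Trans. Inf. Theory}, 59(3), 2013.
\bibitem{SEPA} I. Shomorony, R. Etkin, F. Parvaresh and A. S. Avestimehr. Diamond networks with bursty traffic: bounds on the minimum energy-per-bit. arXiv:1205.6186.
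\bibitem{MIPRE} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{TCW} A. Tchamkerten, V. Chandar and G. Wornell. Communication under strong asynchronism. \emph{IEEE Trans. Inf. Theory}, 55, 2009.
\bibitem{Verdu} S. Verd\'u. On channel capacity per unit cost. \emph{IEEE Trans. Inf. Theory}, 36, 1990.
\bibitem{XK} L.-L. Xie and P. R. Kumar. An achievable rate for the multiple-level relay channel. \emph{IEEE Trans. Inf. Theory}, 51, 2005.
\bibitem{MY} I. Mari\'c and R. Yates. Cooperative multihop broadcast for wireless networks. \emph{IEEE J. Sel. Areas Commun.}, 22, 2004.
\bibitem{EMZ} A. El Gamal, M. Mohseni and S. Zahedi. Bounds on capacity and minimum energy-per-bit for AWGN relay channels. \emph{IEEE Trans. Inf. Theory}, 52, 2006.
\bibitem{Schein} B. Schein. \emph{Distributed Coordination in Network Information Theory}. PhD thesis, MIT, 2001.
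\bibitem{ND} U. Niesen and S. Diggavi. The approximate capacity of the Gaussian $N$-relay diamond network. arXiv:1008.3813.
\bibitem{ADT} A. S. Avestimehr, S. Diggavi and D. Tse. Wireless network information flow: a deterministic approach. arXiv:0906.5394.
\bibitem{WO} X. Wu and A. \"Ozg\"ur. Cut-set bound is loose for Gaussian relay networks. arXiv:1606.01374.
\bibitem{Li} C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. arXiv:2205.11461.
\bibitem{LALS} F. Leditzky, M. Alhejji, J. Levin and G. Smith. Playing games with multiple access channels. \emph{Nature Communications}, 11, 2020.
\bibitem{BMZ} A. Bhattacharyya, A. Mehta and Y. Zhao. On the undecidability of quantum channel capacities. arXiv:2601.22471.
\bibitem{SV} J. Sikora and A. Varvitsiotis. Linear conic formulations for two-party correlations and values of nonlocal games. \emph{Math. Program.}, 162, 2017.
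\bibitem{BV} A. Bhaskara and A. Vijayaraghavan. Approximating matrix $p$-norms. \emph{Proc. SODA}, 2011.
\bibitem{BRS} J. Bri\"et, O. Regev and R. Saket. Tight hardness of the non-commutative Grothendieck problem. \emph{Proc. FOCS}, 2015.
\bibitem{Gastpar} M. Gastpar. Uncoded transmission is exactly optimal for a simple Gaussian ``sensor'' network. \emph{IEEE Trans. Inf. Theory}, 54, 2008.
\bibitem{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inf. Theory}, 68, 2022.
\bibitem{GH} I. Goldbring and B. Hart. The universal theory of the hyperfinite II$_1$ factor is not computable. arXiv:2006.05629.
\bibitem{BCV} L. Bowen, M. Chapman and T. Vidick. The Aldous--Lyons conjecture II: undecidability. arXiv:2501.00173.
\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\end{thebibliography}

\end{document}
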